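\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{clm}{Claim}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\n}{\nabla}
\newcommand{\D}{\Delta}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\DeclareMathOperator*{\esssup}{ess\,sup}

\title{A short proof of partial regularity for Navier-Stokes and liquid crystals inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
V. Scheffer observed in 1985 that the partial regularity theorem of Caffarelli, Kohn and Nirenberg needs only the energy bounds, incompressibility, the pressure equation and the local energy inequality. G. S. Koch later studied the corresponding ``inequality'' for the Lin-Liu model of nematic liquid crystals, where the director field need not be bounded. He proved that the singular set satisfies $\cP^{\frac92+\delta}(\cS)=0$, and that $\cP^1(\cS)=0$ under an additional Morrey-type condition on the director.

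We give a short proof of both statements, which also shows that the additional condition is unnecessary: one always has $\cP^1(\cS)=0$. A single recursion across dyadic scales leads directly from small dissipation at a point to boundedness near that point. No intermediate $L^3$ regularity criterion, singular integral estimate or compactness argument is used.
\end{abstract}

\section{Introduction}

Fang-Hua Lin and Chun Liu \cite{LL95,LL96} studied the following model for the flow of nematic liquid crystals:
\begin{equation}\label{system}
\boxed{\begin{array}{rcl}
u_t-\D u+\n^T\cdot[u\otimes u+\n d\odot\n d]+\n p&=&0\\[3pt]
\n\cdot u&=&0\\[3pt]
d_t-\D d+(u\cdot\n)d+f(d)&=&0
\end{array}}
\end{equation}
The velocity $u$ and the director $d$ take values in $\R^3$, the pressure $p$ is a scalar, and $f(d)=4(|d|^2-1)d$. The notation is $(u\otimes u)_{ij}=u_iu_j$, $(\n d\odot\n d)_{ij}=\partial_id\cdot\partial_jd$ and $(\n^T\cdot J)_i=\sum_j\partial_jJ_{ij}$. The case $d\equiv0$ is the Navier-Stokes system.

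We treat $u$ and $\n d$ as a single unknown $v:=(u,\n d)$ with values in $\R^{12}$, so that $|v|^2=|u|^2+|\n d|^2$ and $|\n v|^2=|\n u|^2+|\n^2d|^2$. The expressions
\[
J(v):=u\otimes u+\n d\odot\n d,\qquad K(v):=\tfrac12|v|^2u+(\n d\odot\n d)u
\]
are homogeneous polynomials in $v$, of degrees two and three. Smooth solutions of \eqref{system} satisfy $-\D p=\n\cdot[\n^T\cdot J(v)]$ and, for test functions $\phi$,
\begin{multline}\label{identity}
\frac{d}{dt}\int\frac{|v|^2}2\phi\,dx+\int|\n v|^2\phi\,dx\\
=\int\Big[\frac{|v|^2}2(\phi_t+\D\phi)+(K(v)+pu)\cdot\n\phi-\phi\,\n[f(d)]:\n d\Big]dx .
\end{multline}

Partial regularity for Navier-Stokes goes back to V. Scheffer (see \cite{Sch77}). L. Caffarelli, R. Kohn and L. Nirenberg \cite{CKN} proved that the singular set $\cS$ of a suitable weak solution satisfies $\cP^1(\cS)=0$, where $\cP^k$ is the parabolic Hausdorff measure of Definition \ref{haus}. Other proofs, for solutions of the equations, were given in \cite{Lin,LS,Vas,Kuk,Wolf}. Scheffer \cite{Sch85} pointed out that the argument of \cite{CKN} applies to a larger class, the solutions of the ``Navier-Stokes inequality''; see \cite{Oz} for a full account. Lin and Liu \cite{LL96} obtained $\cP^1(\cS)=0$ for \eqref{system}, using the bound on $d$ which the third equation provides through a maximum principle.

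G. S. Koch \cite{Koch} introduced the analogue of Scheffer's inequality for \eqref{system}. Both evolution equations are dropped, and the maximum principle is lost with them. Under assumptions 1--4 of Theorem \ref{main} below, his main theorem states:
\begin{enumerate}
\item[(a)] $\cP^{\frac92+\delta}(\cS)=0$ for every $\delta>0$;
\item[(b)] $\cP^1(\cS)=0$ if, for some $\sigma\in(5,6)$,
\begin{equation}\label{morrey}
\sup_{z_0\in\Omega_T}\ \limsup_{r\searrow0}\frac1{r^{2+\frac\sigma2}}\iint_{Q_r(z_0)}|d|^\sigma\big(|u|^3+|\n d|^3\big)^{1-\frac\sigma6}\,dz<\infty .
\end{equation}
\end{enumerate}
A similar gap between the unconditional and conditional results appears in his later work on the box-counting dimension \cite{Koch22}. The proof in \cite{Koch} has the two stages of \cite{CKN}. One induction over scales gives an $L^3$ $\epsilon$-regularity criterion. A second iteration, involving seven scale-invariant quantities, reduces a criterion on $\n v$ to the first. This raises the following question.

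\medskip\noindent
{\bf Can one iteration replace the two, and is any condition on $d$ needed?}
\medskip

We show that one iteration suffices and that no condition is needed. The key point is that, once constants have been subtracted, the flux $K(v)+pu$ is controlled at each scale by a quantity which is linear in the local energy and carries the dissipation as a small factor. Our main result is as follows.

\begin{thm}\label{main}
Let $\Omega\subseteq\R^3$ be open, let $T,\bar C\in(0,\infty)$, and write $\Omega_T:=\Omega\times(0,T)$. Let $u,d:\Omega_T\to\R^3$ and $p:\Omega_T\to\R$, with $v:=(u,\n d)$, have the following properties:
\begin{enumerate}
\item they have the integrability
\begin{equation}\label{spaces}
u,d,\n d\in L^\infty(0,T;L^2(\Omega)),\quad \n u,\n^2d\in L^2(\Omega_T),\quad p\in L^{\frac32}(\Omega_T);
\end{equation}
\item $\n\cdot u=0$ in $\mathcal D'(\Omega_T)$;
\item $-\D p=\n\cdot[\n^T\cdot J(v)]$ in $\mathcal D'(\Omega_T)$;
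\item for every non-negative $\phi\in C_0^\infty(\Omega\times(0,\infty))$ and a.e.\ $t\in(0,T)$,
\begin{equation}\label{lei}
\boxed{\begin{aligned}
&\int_{\Omega\times\{t\}}|v|^2\phi\,dx+\int_0^t\!\!\int_\Omega|\n v|^2\phi\,dx\,d\tau\\
&\qquad\le\bar C\int_0^t\!\!\int_\Omega\big(|v|^2|\phi_t+\D\phi|+|d|^2|\n d|^2\phi\big)\,dx\,d\tau\\
&\qquad\qquad+\bar C\int_0^t\Big|\int_\Omega(K(v)+pu)\cdot\n\phi\,dx\Big|\,d\tau .
\end{aligned}}
\end{equation}
\end{enumerate}
Let $\cS$ be the set of points of $\Omega_T$ which have no neighborhood on which $v$ is essentially bounded. Then
\[
\cP^1(\cS)=0 .
\]
In particular {\rm(a)} and {\rm(b)} hold, and \eqref{morrey} may be omitted from {\rm(b)}.
\end{thm}

These are exactly the assumptions of \cite[Theorem 1]{Koch}, since $u\otimes\n\phi:\n d\odot\n d=[(\n d\odot\n d)u]\cdot\n\phi$. To our knowledge the unconditional conclusion is new. The exponent $1$ cannot be lowered, even for $d\equiv0$, by the examples of Scheffer \cite{Sch87}.

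\begin{definition}[Parabolic Hausdorff measure]\label{haus}
For $z=(x,t)$ let $Q_r(z):=B_r(x)\times(t-r^2,t)$. Given $E\subseteq\R^3\times\R$, let $\cP^k_\delta(E)$ be the infimum of $\sum_i\rho_i^k$ over all countable covers of $E$ by cylinders $Q_{\rho_i}(z_i)$ with $\rho_i<\delta$. Then $\cP^k(E):=\lim_{\delta\searrow0}\cP^k_\delta(E)$.
\end{definition}

Several of our tools are borrowed. Testing with the backward heat kernel is due to Scheffer. The dyadic splitting of that kernel, the subtraction of averages, the near and far parts of the pressure, and the covering argument all come from \cite{CKN}, and are also used in \cite{LL96,Koch}. Recursions over dyadic scales which are linear in the local energy appear in work on one-component regularity criteria \cite{CW,WWZ}. Koch notes that $d\in L^2_tL^\infty_x$, and he suggests a Gr\"onwall argument in the case of bounded $d$. What we add is the estimate \eqref{rec}, valid without any bound on $d$, and the short passage from \eqref{rec} to boundedness. The proof uses only textbook results, which are recalled where they are needed.

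\section{Motivation}

This section is informal, and nothing in it is used later. For the derivation of \eqref{identity}, and of the assumptions of Theorem \ref{main} from \eqref{system}, see \cite[Sections 1 and 2]{Koch}.

\subsection{The terms involving the director}

Two terms in \eqref{lei} have no counterpart for Navier-Stokes. The first is $|d|^2|\n d|^2\phi$, which causes the exponent $\frac92$ in (a). Since $H^2\subset L^\infty$ in three dimensions, $|d|^2$ is locally in $L^1_tL^\infty_x$, so Gr\"onwall's inequality removes this term. It removes the harmonic part of the pressure in the same way.

The second is $[(\n d\odot\n d)u]\cdot\n\phi$. Incompressibility does not allow us to subtract an average from $\n d\odot\n d$, and in \cite{Koch} an integration by parts produces an undifferentiated $d$. However, every constant vector integrates to zero against $\n\phi$. We may therefore replace the whole of $K(v)$ by $K(v)-K(\bar v)$, where $\bar v$ is a spatial average, and Poincar\'e's inequality then supplies a factor $\n v$.

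\subsection{Heuristics for the iteration}

At the scale $r_n\sim2^{-n}$, let $a_n$ measure the average size of $v$, and let $b_n^2$ be the scale-invariant dissipation. The energy inequality says roughly that $a_{n+1}\le(1+Cb_n)a_n$. If $b_n\to0$, then $a_n$ grows more slowly than any exponential. But $b_n\le r_na_n$ by definition, so $\sum b_n<\infty$, and the same inequality now shows that $a_n$ is bounded. Smallness of $b_n$ is needed at only finitely many scales before this feedback takes over, so the conclusion extends to nearby points.

\section{Proof of Theorem \ref{main}}

From now on $(u,d,p)$ satisfies assumptions 1--4. The theorem follows from a covering argument and one regularity criterion.

\begin{lemma}[cf.\ Proposition 2 of \cite{CKN} and Lemma 2 of \cite{Koch}]\label{crit}
If $z_*\in\Omega_T$ and
\begin{equation}\label{vanish}
\lim_{r\searrow0}\frac1r\iint_{Q_r(z_*)}|\n v|^2\,dz=0,
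\end{equation}
then $z_*\notin\cS$.
\end{lemma}

Let $D_r(x,t):=B_r(x)\times(t-r^2,t+r^2)$. These sets are the balls of the metric $\max\{|x-x'|,|t-t'|^{1/2}\}$, for which Lebesgue measure is doubling. Fix $z_*\in\Omega_T$ and $R>0$ with $D_{2R}(z_*)\subseteq\Omega_T$. For $z_0=(x_0,t_0)\in D_R(z_*)$ and $k\ge0$ put
\[
r_k:=2^{-k}R,\quad B^k:=B_{r_k}(x_0),\quad I^k:=(t_0-r_k^2,t_0),\quad Q^k:=B^k\times I^k,
\]
and define $a_k=a_k(z_0)\ge0$ and $b_k=b_k(z_0)\ge0$ by
\[
a_k^2:=\frac1{r_k^3}\Big(\esssup_{t\in I^k}\int_{B^k}|v|^2\,dx+\iint_{Q^k}|\n v|^2\,dz\Big),\qquad
b_k^2:=\frac1{r_k}\iint_{Q^k}|\n v|^2\,dz .
\]
These numbers are finite, and
\begin{equation}\label{ba}
b_k\le r_ka_k .
\end{equation}
The following estimate is proved in Section \ref{tech}. It involves no smallness assumption.

\begin{prop}\label{recursion}
There is a constant $C\ge1$, depending on $\bar C$, $R$ and the norms in \eqref{spaces}, such that for every $z_0\in D_R(z_*)$ we have $a_0\le C$ and
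\begin{equation}\label{rec}
a_{n+1}^2\le C^2+C\Big(\max_{0\le k\le n}a_k\Big)\sum_{j=0}^na_jb_j\qquad\text{for all }n\ge0 .
\end{equation}
\end{prop}

\begin{proof}[Proof of Lemma \ref{crit}]
For $z_0\in D_R(z_*)$ let
\[
\Pi_n=\Pi_n(z_0):=\prod_{0\le j<n}(1+Cb_j),
\]
so that $\Pi_0=1$ and $\Pi_{n+1}-\Pi_n=Cb_n\Pi_n\ge0$. We claim that
\begin{equation}\label{product}
a_n\le C\,\Pi_n\qquad\text{for all }n\ge0 .
\end{equation}
This is true for $n=0$. If it is true up to $n$, then $\sum_{j\le n}a_jb_j\le\Pi_{n+1}-1$ by telescoping, and \eqref{rec} gives
\[
a_{n+1}^2\le C^2+C^2\,\Pi_{n+1}(\Pi_{n+1}-1)\le C^2\,\Pi_{n+1}^2 .
\]
This proves \eqref{product}. Combining it with \eqref{ba}, we find
\[
\frac1{\Pi_n}-\frac1{\Pi_{n+1}}=\frac{Cb_n}{\Pi_{n+1}}\le\frac{Cr_na_n}{\Pi_n}\le C^2r_n ,
\]
and therefore
\begin{equation}\label{tail}
\frac1{\Pi_n}\ge\frac1{\Pi_N}-2C^2r_N\qquad\text{whenever }n\ge N .
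\end{equation}

At $z_0=z_*$ we have $b_n\to0$ by \eqref{vanish}. The ratio $\frac12(1+Cb_n)$ of consecutive terms of the sequence $r_n\Pi_n(z_*)$ thus tends to $\frac12$, so this sequence tends to zero. Fix $N$ such that
\begin{equation}\label{open}
\frac1{\Pi_N(z_0)}>4C^2r_N
\end{equation}
holds at $z_0=z_*$. Each of $b_0,\dots,b_{N-1}$ is continuous in $z_0$, because $|\n v|^2$ is integrable. Hence \eqref{open} holds for all $z_0$ in a neighborhood $W\subseteq D_R(z_*)$ of $z_*$. For $z_0\in W$ and $n\ge N$, \eqref{tail} gives $1/\Pi_n\ge2C^2r_N$, and then by \eqref{product}
\[
\frac1{|Q^n|}\iint_{Q^n}|v|^2\,dz\le a_n^2\le\frac1{(2Cr_N)^2}.
\]
Almost every $z_0$ is a Lebesgue point of $|v|^2$ with respect to the balls $D_r(z_0)$ (see \cite[Chapter 1]{Hei}), and $Q_r(z_0)$ is half of $D_r(z_0)$. Letting $n\to\infty$, we obtain $|v|\le(2Cr_N)^{-1}$ a.e.\ in $W$.
\end{proof}

The covering argument is standard.

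\begin{lemma}[cf.\ Section 6 of \cite{CKN}]\label{cover}
If $0\le U\in L^1(\R^3\times\R)$ and $\epsilon>0$, then the set
\[
\Sigma_\epsilon:=\Big\{z:\ \limsup_{r\searrow0}\frac1r\iint_{Q_r(z)}U>\epsilon\Big\}
\]
satisfies $\cP^1(\Sigma_\epsilon)=0$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{main}]
Let $U:=|\n v|^2$, extended by zero outside $\Omega_T$. Lemma \ref{crit} gives $\cS\subseteq\bigcup_{i\ge1}\Sigma_{1/i}$, so $\cP^1(\cS)=0$ by Lemma \ref{cover}. This contains (b). It also gives (a), since $\cP^k\le\cP^1$ for $k\ge1$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{cover}]
Fix $\lambda,\delta>0$ and let $U_\lambda:=U\mathbf 1_{\{U>\lambda\}}$. Since $U-U_\lambda\le\lambda$ and $|Q_r|=|B_1|r^5$, each $z\in\Sigma_\epsilon$ has a radius $\rho<\delta/10$ with $\iint_{D_\rho(z)}U_\lambda>\epsilon\rho$. By Vitali's covering lemma \cite[Theorem 1.2]{Hei}, countably many of these balls $D_{\rho_i}(z_i)$ are disjoint and such that the $D_{5\rho_i}(z_i)$ cover $\Sigma_\epsilon$. Each $D_{5\rho_i}(z_i)$ lies in a cylinder of radius $10\rho_i$, so
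\[
\cP^1_\delta(\Sigma_\epsilon)\le10\sum_i\rho_i\le\frac{10}\epsilon\|U_\lambda\|_{L^1}.
\]
The right-hand side tends to zero as $\lambda\to\infty$.
\end{proof}

\section{Proof of the technical proposition}\label{tech}

Fix $z_0\in D_R(z_*)$ and translate it to the origin. The constants implied by $\lesssim$ may depend on $\bar C$, $R$ and the norms in \eqref{spaces}, but never on $z_0$, $t$, $j$, $k$ or $n$. We write $\|\cdot\|_{s,k}$ for the norm of $L^s(B^k)$ at a fixed time, and set
\[
w_j(t):=\|v\|_{2,j}\|\n v\|_{2,j},\qquad
m(t):=\|p\|_{1,0}+\|v\|_{H^1(B^0)}^2+\|d\|_{H^2(B^0)}^2 .
\]
By \eqref{spaces}, $\int_{I^0}m\,dt\lesssim1$. For a.e.\ $t\in I^0$ we have $m(t)<\infty$, and assumptions 2 and 3 hold at time $t$ in $\mathcal D'(B^0)$, as one sees by using a countable dense family of test functions. We consider only such times.

\subsection{Localization of the pressure}

Let $g:=\n^T\cdot J(v)$. Then $|g|\lesssim|v||\n v|$, so $\|g\|_{1,j}\lesssim w_j$. With $G(x):=(4\pi|x|)^{-1}$, define
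\[
q(x,t):=\int_{B^0}\n G(x-y)\cdot g(y,t)\,dy,\qquad h:=p-q .
\]

\begin{clm}\label{pressure}
The function $h(\cdot,t)$ is harmonic in $B^0$, with $\|\n h\|_{\infty,1}\lesssim m$. For each $k\ge1$ there is a number $c_k=c_k(t)$ such that
\begin{equation}\label{qest}
\|q-c_k\|_{\frac65,k}\lesssim r_k^{1/2}\sum_{j=0}^k8^{j-k}w_j .
\end{equation}
\end{clm}

\begin{proof}
In $B^0$ we have $-\D q=\n\cdot g=-\D p$, so $h$ is harmonic there by Weyl's lemma. Young's convolution inequality gives $\|q\|_{1,0}\lesssim w_0\le m$. The interior gradient estimate for harmonic functions then gives $\|\n h\|_{\infty,1}\lesssim\|h\|_{1,0}\lesssim m$.

Write $q=q'+q''$, where $q'$ is the contribution of $y\in B^{k-1}$. Since $|\n G(x)|\lesssim|x|^{-2}$, Young's inequality gives
\[
\|q'\|_{\frac65,k}\le\|\n G\|_{L^{6/5}(B_{3r_k}(0))}\|g\|_{1,k-1}\lesssim r_k^{1/2}w_{k-1}.
\]
The remaining $y$ lie in the shells $B^j\setminus B^{j+1}$ with $0\le j\le k-2$. For $y$ in such a shell and $x\in B^k$ we have $|x-y|\ge r_j/4$, so $|\n^2G(x-y)|\lesssim r_j^{-3}$. Hence
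\[
\|q''-q''(0)\|_{\frac65,k}\lesssim r_k^{7/2}\|\n q''\|_{\infty,k}\lesssim r_k^{7/2}\sum_{j=0}^{k-2}r_j^{-3}w_j .
\]
As $r_k/r_j=2^{j-k}$, this proves \eqref{qest} with $c_k:=q''(0)$.
\end{proof}

\subsection{The flux at one scale}

\begin{clm}\label{flux}
Let $k\ge1$, and let $\psi$ be smooth on $Q^k$, with $\psi(\cdot,t)\in C_0^\infty(B^k)$ for each $t\in I^k$ and $|\n\psi|\lesssim r_k^{-4}$. Then
\[
\int_{I^k}\Big|\int_{B^k}(K(v)+qu)\cdot\n\psi\,dx\Big|\,dt\lesssim a_k\sum_{j=0}^k2^{j-k}a_jb_j .
\]
\end{clm}

\begin{proof}
Let $\bar v(t)$ be the average of $v(\cdot,t)$ over $B^k$. The Sobolev-Poincar\'e inequality $\|v-\bar v\|_{6,k}\lesssim\|\n v\|_{2,k}$ and H\"older's inequality give
\begin{equation}\label{sob}
\|v-\bar v\|_{3,k}\lesssim r_k^{1/2}\|\n v\|_{2,k},\qquad
\|v\|_{6,k}\lesssim r_k^{-1}\|v\|_{2,k}+\|\n v\|_{2,k}.
\end{equation}
Since $K$ is a homogeneous cubic, $|K(v)-K(\bar v)|\lesssim|v-\bar v|\,(|v|+|\bar v|)^2$. Using $\frac13+\frac12+\frac16=1$ and $\|\bar v\|_{s,k}\le\|v\|_{s,k}$, we get
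\begin{equation}\label{Kest}
\|K(v)-K(\bar v)\|_{1,k}\lesssim\|v-\bar v\|_{3,k}\|v\|_{2,k}\|v\|_{6,k}\lesssim r_k^{1/2}w_k\|v\|_{6,k}.
\end{equation}
Now $\int K(\bar v)\cdot\n\psi\,dx=0$ because $K(\bar v)$ is constant in $x$, and $\int c_ku\cdot\n\psi\,dx=0$ because $\n\cdot u=0$. Subtracting these two integrals and applying \eqref{Kest} and \eqref{qest}, we obtain
\begin{align*}
\Big|\int_{B^k}(K(v)+qu)\cdot\n\psi\,dx\Big|
&\lesssim r_k^{-4}\Big(\|K(v)-K(\bar v)\|_{1,k}+\|q-c_k\|_{\frac65,k}\|v\|_{6,k}\Big)\\
&\lesssim r_k^{-7/2}\,\|v\|_{6,k}\sum_{j=0}^k8^{j-k}w_j .
\end{align*}
By \eqref{sob} and the definitions of $a_j$ and $b_j$, for $j\le k$ we have
\[
\big\|\,\|v\|_{6,k}\big\|_{L^2(I^k)}\lesssim r_k^{3/2}a_k,\qquad
\|w_j\|_{L^2(I^k)}\le r_j^{3/2}a_j\cdot r_j^{1/2}b_j .
\]
The Cauchy-Schwarz inequality in $t$ thus bounds the integral in the claim by a constant times $a_k\sum_{j\le k}8^{j-k}(r_j/r_k)^2a_jb_j$, and $(r_j/r_k)^2=4^{k-j}$.
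\end{proof}

\subsection{Proof of Proposition \ref{recursion}}

By \eqref{spaces} we have $a_0,a_1\lesssim1$, so we may fix $n\ge1$. For $t<r_n^2$ let
\[
\Gamma(x,t):=\ell^{-3}e^{-|x|^2/(4\ell^2)},\qquad\ell:=(r_n^2-t)^{1/2}.
\]
This backward heat kernel satisfies $\Gamma_t+\D\Gamma=0$, $\int\Gamma\,dx=(4\pi)^{3/2}$ and
\begin{equation}\label{gauss}
\Gamma\lesssim(|x|+\ell)^{-3},\qquad|\n\Gamma|\lesssim(|x|+\ell)^{-4}.
\end{equation}
Choose $\chi\in C_0^\infty(D_1(0))$ with $0\le\chi\le1$ and $\chi=1$ on $D_{1/2}(0)$, and set $\chi_k(x,t):=\chi(x/r_k,t/r_k^2)$. We use \eqref{lei} at negative times with
\[
\phi:=\chi_1\Gamma .
\]
(To make $\phi$ admissible, multiply it by a smooth cutoff in $t$ which equals $1$ for $t\le0$ and $0$ for $t\ge r_n^2/2$.) For $t<0$ this function vanishes outside $Q^1$, and
\begin{equation}\label{phi}
\phi\gtrsim r_n^{-3}\ \text{ on }Q^{n+1},\qquad\int\phi\,dx\lesssim1,\qquad|\phi_t+\D\phi|\lesssim1 .
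\end{equation}
For the last bound, note that $\phi_t+\D\phi=0$ on $Q^2$, while elsewhere $|x|+\ell\ge r_2$ and \eqref{gauss} applies.

We first estimate
\[
X:=\int_{I^1}\Big|\int_{B^1}(K(v)+qu)\cdot\n\phi\,dx\Big|\,dt .
\]
Write $\phi=\sum_{k=1}^n\phi_k$, where $\phi_k:=(\chi_k-\chi_{k+1})\Gamma$ for $k<n$ and $\phi_n:=\chi_n\Gamma$. For $t<0$, the function $\phi_k$ vanishes outside $Q^k$, and $|x|+\ell\ge r_{k+2}$ on its support. Indeed, $\phi_k=0$ on $Q^{k+2}$ if $k<n$, and $\ell\ge r_n$ covers the case $k=n$. Hence $|\n\phi_k|\lesssim r_k^{-4}$ by \eqref{gauss}, and Claim \ref{flux} gives
\begin{equation}\label{X}
X\lesssim\sum_{k=1}^na_k\sum_{j=0}^k2^{j-k}a_jb_j\le2\Big(\max_{0\le k\le n}a_k\Big)\sum_{j=0}^na_jb_j .
\end{equation}

For the remaining terms of \eqref{lei}, consider the essentially bounded function
\[
Y(t):=1+\int_{B^1\times\{t\}}|v|^2\phi\,dx+\int_{-R^2}^t\int_{B^1}|\n v|^2\phi\,dx\,d\tau,\qquad t\in I^0 .
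\]
By \eqref{phi} and the embedding $H^2(B^0)\subset L^\infty(B^0)$,
\[
\int\big(|v|^2|\phi_t+\D\phi|+|d|^2|\n d|^2\phi\big)\,dx\lesssim mY .
\]
By $\n\cdot u=0$, Claim \ref{pressure} and \eqref{phi},
\[
\Big|\int hu\cdot\n\phi\,dx\Big|=\Big|\int\phi\,u\cdot\n h\,dx\Big|\lesssim m\int(1+|v|^2)\phi\,dx\lesssim mY .
\]
Since $p=q+h$, the inequality \eqref{lei} now yields
\begin{equation}\label{gronwall}
Y(t)\lesssim1+X+\int_{-R^2}^tm(\tau)Y(\tau)\,d\tau\qquad\text{for a.e. }t\in I^0 .
\end{equation}
As $\int_{I^0}m\lesssim1$, Gr\"onwall's inequality gives $\esssup Y\lesssim1+X$. The lower bound in \eqref{phi} gives $a_{n+1}^2\lesssim\esssup Y$. Together with \eqref{X}, this proves \eqref{rec} and completes the proof of Theorem \ref{main}.\qed

\begin{remark}
Lemma \ref{crit} assumes a vanishing limit, which is all that Theorem \ref{main} requires. A small change gives a threshold depending only on $\bar C$, as in \cite{CKN,Koch}. The constants in \eqref{X} and in the lower bound in \eqref{phi} are absolute, and the coefficient of $X$ in \eqref{gronwall} is $\bar C$. For small $s>0$, independent of $z_0$ and $n$, the part of $\int mY$ over $(-s,0)$ is absorbed by $\esssup Y$. For $t\le-s$ we have $\phi\le s^{-3/2}$, so $Y\lesssim1+s^{-3/2}$ there. This gives \eqref{rec} with $C=C(\bar C)$ and with the term $C^2$ replaced by a constant $M^2\ge a_0^2$ depending on the solution. In the proof of Lemma \ref{crit} we then get $a_n\le M\Pi_n$, and $CM$ replaces $C^2$ in \eqref{tail} and \eqref{open}. The argument applies whenever $\limsup b_n(z_*)<1/C$, since this already implies $r_n\Pi_n(z_*)\to0$.
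\end{remark}

\end{document}
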